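\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[left=1.25in,right=1.25in,top=1.4in,bottom=1.4in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\mul}{\mathsf{mul}}
\newcommand{\calP}{\mathcal P}
\newcommand{\calM}{\mathcal M}
\newcommand{\tilH}{\widetilde H}
\newcommand{\barH}{\overline H}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title[Adams operators, one primitive element at a time]
{The characteristic polynomial of the Adams operators,
one primitive element at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aguiar and Lauve determined the characteristic polynomial of each Adams
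operator $\Psi_n$ on each homogeneous component of a graded connected Hopf
algebra. We give a short proof of their theorem from the bialgebra axioms and
linear algebra. Among the primitive elements of degree at most $m$, one of
largest degree is central through degree $m$, and factoring it out sets up an
induction. The induction yields a basis of monomials in which all the Adams
operators are triangular. It needs no structure theorem for Hopf algebras and
no combinatorics of words, and it adapts to positive characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

Let $H$ be a graded connected Hopf algebra over a field of characteristic zero,
with finite-dimensional components $H_m$. The convolution powers $\Psi_n$ of the
identity map are its Adams operators; $\Psi_{-1}$ is the antipode. Aguiar and
Lauve~\cite[Thm.~3]{AL} showed that the eigenvalues of $\Psi_n$ on $H_m$ are
powers of $n$, and that their multiplicities can be read off from the dimensions
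of the components. We restate their result as Theorem~\ref{t:main} and give a
simpler proof.

The idea is as follows. If $x$ is primitive and central, then
\[
\Psi_n(xy)=n\,x\,\Psi_n(y),
\]
and the spectrum of $\Psi_n$ on $H$ is obtained at once from its spectrum on the
smaller Hopf algebra $H/xH$. In general $H$ has no nonzero central primitive
element. However, the problem only involves degrees up to $m$, and a primitive
element of largest degree in that range is central in that range
(Lemma~\ref{l:top}). This is all the induction requires.

We know of two earlier proofs. The one in~\cite{AL} passes to the graded Hopf
algebra $\gr H$ associated to the coradical filtration, which is commutative,
and then to its dual $\tilH$. It reaches a symmetric algebra by way of the
Cartier--Milnor--Moore and Poincar\'e--Birkhoff--Witt theorems. Li and
Zhou~\cite{LZ} stay inside $H$ and triangularize the Adams operators in an
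ordered basis of monomials. Their basis comes from a structure
theorem~\cite{ZSL} proved with Kharchenko's method of Lyndon words~\cite{Kha},
and a separate analysis of how monomials are reordered gives triangularity.
In the present proof, one induction produces the basis and the triangular form
together (Proposition~\ref{p:basis}), and none of these tools is used. The Hopf
algebra $\tilH$ appears only at the end, because the statement in~\cite{AL} is
phrased in terms of its primitive elements. We deduce that phrasing from the
formula for the characteristic polynomial.

The ingredients have classical antecedents. Treating a Hopf algebra one
generator at a time, and using the coproduct to exclude relations, goes back to
the work of Hopf and Borel on the graded commutative case~\cite{Hop,Bor}; see
also~\cite[\S 7]{MM}. Finding a central element among the primitives of top
degree is a familiar device for finite-dimensional graded Hopf algebras; we
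recall it from Wilkerson's work on the cocommutative ones~\cite{Wil}. Our
contribution is to apply this device below a fixed degree in an arbitrary $H$,
and to observe that it computes the spectrum of the Adams operators.

Section~\ref{s:prelims} fixes notation. The theorem is stated and the
characteristic polynomial is computed in Section~\ref{s:main}. The comparison
with $\tilH$ in Section~\ref{s:dim} completes the proof.
Section~\ref{s:example} runs the induction on an example, and
Appendix~\ref{s:charp} treats positive characteristic.

\section{Preliminaries on Hopf algebras}\label{s:prelims}

Except in the appendix, the base field $\kk$ has characteristic zero.

\subsection{Graded bialgebras}\label{ss:graded}

Let $H=\bigoplus_{m\geq0}H_m$ be a graded bialgebra with product $\mu$, unit
$\iota$, coproduct $\Delta$ and counit $\varepsilon$. We always assume that
$H_0=\kk$ and that each $H_m$ is finite-dimensional. Such a bialgebra is
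automatically a Hopf algebra, and we call it \emph{graded connected}. Put
$H_+:=\bigoplus_{m\geq1}H_m$, and $H_m:=0$ for $m<0$. For $y\in H_j$ with
$j\geq1$, the counit axiom gives
\begin{equation}\label{eq:reduced}
\Delta(y)=y\otimes1+1\otimes y+\Delta_+(y),
\qquad
\Delta_+(y)\in\bigoplus_{0<i<j}H_i\otimes H_{j-i}.
\end{equation}
The kernel $\calP(H)$ of $\Delta_+\colon H_+\to H_+\otimes H_+$ is the space of
\emph{primitive} elements. By~\eqref{eq:reduced}, it contains the nonzero
component of $H_+$ of lowest degree, if there is one.

If $x$ is homogeneous and primitive, then $\varepsilon(x)=0$ and
$\Delta(x)\in HxH\otimes H+H\otimes HxH$. Hence $H/HxH$ is again a graded
connected bialgebra.

\subsection{Adams operators}\label{ss:adams}

Write $f\ast g:=\mu\circ(f\otimes g)\circ\Delta$ for the convolution of linear
maps. For a scalar $n$, the $n$-th \emph{Adams operator} is
\begin{equation}\label{eq:adams}
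\Psi_n:=\sum_{k\geq0}\binom nk(\id-\iota\varepsilon)^{\ast k}.
\end{equation}
The terms with $k>j$ vanish on $H_j$, so $\Psi_n(y)$ is a polynomial function of
$n$ for each $y\in H$. The operators $\Psi_n$ preserve degrees and commute with
morphisms of graded bialgebras. When $n$ is an integer, $\Psi_n=\id^{\ast n}$.
Thus for $n\geq1$, in Sweedler's notation,
\[
\Psi_n(y)=\sum y_{(1)}y_{(2)}\cdots y_{(n)}.
\]

\subsection{The Hopf algebra \texorpdfstring{$\tilH$}{H-tilde}}\label{ss:tilde}

This subsection is needed only for part~(ii) of Theorem~\ref{t:main}. Let
$\Delta_+^{(k)}\colon H_+\to H_+^{\otimes(k+1)}$ be the $k$-th iterate of
$\Delta_+$, with $\Delta_+^{(0)}=\id$. The \emph{coradical filtration} of $H$
consists of the graded subspaces
\[
H^{(k)}:=\kk\oplus\ker\Delta_+^{(k)}\qquad(k\geq0).
\]
It is compatible with the product and the coproduct~\cite[Ch.~5]{Mon}, so
$\gr H:=\bigoplus_{k\geq0}H^{(k)}/H^{(k-1)}$ is a bialgebra (here
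$H^{(-1)}:=0$). Give $\gr H$ the grading inherited from $H$, and let $\tilH$ be
its graded dual. This is a graded connected bialgebra with
$\dim\tilH_m=\dim H_m$ for all $m$.

\section{The characteristic polynomial}\label{s:main}

\subsection{Multiplicities}\label{ss:statement}

Define integers $g_1,g_2,\dots$ by
\begin{equation}\label{eq:euler}
h(t):=\sum_{m\geq0}(\dim H_m)\,t^m=\prod_{i\geq1}(1-t^i)^{-g_i}.
\end{equation}
The coefficient of $t^m$ on the right is $g_m$ plus an integer that depends only
on $g_1,\dots,g_{m-1}$. So the $g_i$ exist, and $g_1,\dots,g_m$ are uniquely
determined by $h(t)$ modulo $t^{m+1}$. Define $\mul(k,m)$ by
\begin{equation}\label{eq:mul}
\sum_{k,m\geq0}\mul(k,m)\,s^kt^m=\prod_{i\geq1}(1-st^i)^{-g_i}.
\end{equation}
Equivalently, $\mul(k,m)$ is the sum of $\prod_i\binom{g_i+k_i-1}{k_i}$ over the
partitions $1^{k_1}2^{k_2}\cdots$ of $m$ with $k$ parts. For $m\geq1$ we have
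$\mul(0,m)=0$ and $\mul(1,m)=g_m$.

\begin{theorem}[Aguiar--Lauve]\label{t:main}
Let $H$ be a graded connected Hopf algebra.
\begin{enumerate}
\item[(i)] For all scalars $n$ and all $m\geq0$, the characteristic polynomial
of $\Psi_n$ on $H_m$ is
\[
\prod_{k=0}^m(X-n^k)^{\mul(k,m)}.
\]
\item[(ii)] For all $i\geq1$, we have $g_i=\dim\calP(\tilH)_i$.
\end{enumerate}
\end{theorem}

We use the convention $0^0=1$. In~\cite{AL}, the equality in (ii) serves as the
definition of $g_i$, and~\eqref{eq:euler} is a consequence. Parts (i) and (ii)
together therefore give both Theorem~3 and Proposition~4 of that paper.

\subsection{A primitive element of largest degree}\label{ss:top}

\begin{lemma}\label{l:top}
Suppose that $H_1\oplus\dots\oplus H_m\neq0$. Let $d\leq m$ be largest such that
$H_d$ contains a nonzero primitive element, and let $x$ be such an element.
\begin{enumerate}
\item[(i)] If $y\in H_j$ and $j+d\leq m$, then $xy=yx$.
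\item[(ii)] For the same $y$ and all scalars $n$, we have
$\Psi_n(xy)=n\,x\,\Psi_n(y)$.
\item[(iii)] If $y\in H$ and $x^ay\in x^{a+1}H$ for some $a\geq0$, then
$y\in xH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use induction on $j$, the case $j=0$ being clear. For $j\geq1$, the
induction hypothesis and~\eqref{eq:reduced} show that
$\Delta(x)=x\otimes1+1\otimes x$ commutes with $\Delta_+(y)$. Hence
\[
\Delta([x,y])=[\,x\otimes1+1\otimes x,\ y\otimes1+1\otimes y\,]
=[x,y]\otimes1+1\otimes[x,y].
\]
So $[x,y]$ is primitive of degree $j+d$. Since $d<j+d\leq m$, it is zero.

(ii) Both sides are polynomial in $n$, so we may take $n$ to be a positive
integer. Since $x$ is primitive,
\[
\Psi_n(xy)=\sum_{i=1}^n\sum y_{(1)}\cdots y_{(i-1)}\,x\,y_{(i)}\cdots y_{(n)}.
\]
By (i), we can move $x$ to the front, and each inner sum equals $x\,\Psi_n(y)$.

(iii) Choose a linear form $f$ on $H$ that vanishes outside degree $d$ and has
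$f(x)=1$. Then $f(xz)=\varepsilon(z)$ for all $z\in H$. The operator
$\partial:=(f\otimes\id)\circ\Delta$ thus satisfies
\[
\partial(xy)=\sum f(xy_{(1)})\,y_{(2)}+\sum f(y_{(1)})\,xy_{(2)}
=y+x\,\partial(y).
\]
Iterating, $\partial(x^ay)=a\,x^{a-1}y+x^a\partial(y)$ for $a\geq1$. In
particular, $\partial$ maps $x^{a+1}H$ into $x^aH$. If $x^ay\in x^{a+1}H$ with
$a\geq1$, then applying $\partial$ and dividing by $a$ gives
$x^{a-1}y\in x^aH$. After $a$ such steps we reach $y\in xH$.
\end{proof}

\subsection{A triangular basis}\label{ss:basis}

Given elements $x_1,\dots,x_r$ of $H$ and a sequence $\alpha=(a_1,\dots,a_r)$ of
nonnegative integers, write $x^\alpha:=x_1^{a_1}\cdots x_r^{a_r}$. The
\emph{length} of this monomial is $\abs\alpha:=a_1+\dots+a_r$. Sequences are
ordered lexicographically.

\begin{proposition}\label{p:basis}
For each $m$, there are homogeneous elements $x_1,\dots,x_r$ of $H_+$ with the
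following property. For every $j\leq m$, the monomials $x^\alpha$ of degree $j$
form a basis of $H_j$, and for all scalars $n$ they satisfy
\begin{equation}\label{eq:triangular}
\Psi_n(x^\alpha)\in n^{\abs\alpha}x^\alpha
+\operatorname{span}\{x^\beta:\beta>\alpha,\ \deg x^\beta=j\}.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on the dimension of $H_1\oplus\dots\oplus H_m$. If it is zero,
take $r=0$. Otherwise, let $x_1:=x\in H_d$ be as in Lemma~\ref{l:top}. The
induction hypothesis applies to $\barH:=H/HxH$. Lift the elements it provides to
homogeneous elements $x_2,\dots,x_r$ of $H$.

Fix $j\leq m$, and consider the chain
\[
H_j=F_0\supseteq F_1\supseteq F_2\supseteq\cdots,
\qquad F_a:=x^aH_{j-ad},
\]
which reaches zero. By part (i) of the lemma, $\barH$ agrees with $H/xH$ in
degrees up to $m$. By part (iii), multiplication by $x^a$ then induces an
isomorphism
\[
\barH_{j-ad}\xrightarrow{\ \sim\ }F_a/F_{a+1}.
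\]
By part (ii), $\Psi_n(x^ay)=n^ax^a\Psi_n(y)$ for $y\in H_{j-ad}$. So $\Psi_n$
preserves the chain, and it acts on $F_a/F_{a+1}$ as $n^a\Psi_n$ acts on
$\barH_{j-ad}$.

By the induction hypothesis, the monomials of degree $j$ with first exponent $a$
therefore give a basis of $F_a/F_{a+1}$, and they satisfy~\eqref{eq:triangular}
modulo $F_{a+1}$. As this holds for all $a$, the monomials of degree $j$ form a
basis of $H_j$. Moreover, $F_{a+1}$ is spanned by those with first exponent
greater than $a$, which come later in the order. This
proves~\eqref{eq:triangular}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{t:main}(i)}]
Take $x_1,\dots,x_r$ as in Proposition~\ref{p:basis}, and let $e_i$ be the number
of them that have degree $i$. The monomials are counted by length and degree by
the series $\prod_i(1-st^i)^{-e_i}$. At $s=1$ this series agrees with $h(t)$
modulo $t^{m+1}$, so $e_i=g_i$ for $i\leq m$. Hence there are $\mul(k,m)$
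monomials of length $k$ and degree $m$. Each contributes a diagonal entry $n^k$
to the triangular matrix of $\Psi_n$ on $H_m$.
\end{proof}

\begin{remark}
The simultaneous triangularization of the Adams operators is due to Li and
Zhou~\cite[Thm.~A]{LZ}. Their result goes beyond Proposition~\ref{p:basis}: it
allows infinite-dimensional components, and one family of generators serves for
all degrees. Letting the family depend on $m$ costs nothing in
Theorem~\ref{t:main}, and it is what makes the short argument possible.
\end{remark}

\section{The exponents as dimensions}\label{s:dim}

It remains to identify $g_i$ with $\dim\calP(\tilH)_i$. The next lemma is well
known, usually in the dual form that $\gr H$ is commutative
(see~\cite[Thm.~11.2.5]{Swe} and~\cite[Prop.~1.6]{ASa}). We include the standard
argument.

\begin{lemma}\label{l:cocomm}
The bialgebra $\tilH$ is cocommutative.
\end{lemma}

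\begin{proof}
Let $I:=\bigoplus_{m\geq1}H_m^*$ be the augmentation ideal of the graded dual of
$H$. The product map $I^{\otimes(k+1)}\to I$ is the transpose of
$\Delta_+^{(k)}$, so $I^{k+1}$ is the annihilator of $H^{(k)}$. Hence
$\tilH=\bigoplus_{k\geq0}I^k/I^{k+1}$, and this algebra is generated by $I/I^2$.
The coproduct respects the grading by $k$, and the component with $k=0$ is
$\kk$, so the elements of $I/I^2$ are primitive. Thus $\Delta$ and its opposite
are algebra maps that agree on generators.
\end{proof}

In a cocommutative Hopf algebra the primitive elements form an eigenspace of
$\Psi_2$, a fact familiar from Patras's weight decomposition~\cite{Pat}. We
derive it from part (i) of the theorem, which also gives the dimension of the
eigenspace.

\begin{proof}[Proof of Theorem~\textup{\ref{t:main}(ii)}]
Apply part (i) to $\tilH$, which has the same series $h(t)$ as $H$. For $i\geq1$,
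the eigenvalues of $\Psi_2$ on $\tilH_i$ are among $2,4,8,\dots$, and the
generalized eigenspace $E_i$ for the eigenvalue $2$ has dimension
$\mul(1,i)=g_i$. A primitive element $y$ satisfies $\Psi_2(y)=2y$, so
$\calP(\tilH)_i\subseteq E_i$.

For the reverse inclusion, Lemma~\ref{l:cocomm} gives
\[
\Delta\Psi_2(y)=\sum y_{(1)}y_{(3)}\otimes y_{(2)}y_{(4)}
=\sum y_{(1)}y_{(2)}\otimes y_{(3)}y_{(4)}=(\Psi_2\otimes\Psi_2)\Delta(y).
\]
Since $\Psi_2(1)=1$, it follows that
$\Delta_+\Psi_2=(\Psi_2\otimes\Psi_2)\Delta_+$ on $\tilH_+$. The eigenvalues of
$\Psi_2\otimes\Psi_2$ on $\tilH_+\otimes\tilH_+$ are among $4,8,16,\dots$, so none
equals $2$. Hence $\Delta_+(E_i)=0$, and $E_i=\calP(\tilH)_i$.
\end{proof}

\section{An example}\label{s:example}

Let $H$ be the Malvenuto--Reutenauer Hopf algebra of permutations, with the
monomial basis $\calM_w$ of~\cite{ASb}, and take $m=3$. The elements $\calM_1$,
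$\calM_{12}$, $\calM_{123}$, $\calM_{132}$ and $\calM_{213}$ are primitive, and
\begin{align*}
\Delta_+(\calM_{21})&=\calM_1\otimes\calM_1,
&\Delta_+(\calM_{231})&=\calM_{12}\otimes\calM_1,\\
\Delta_+(\calM_{321})&=\calM_1\otimes\calM_{21}+\calM_{21}\otimes\calM_1,
&\Delta_+(\calM_{312})&=\calM_1\otimes\calM_{12}.
\end{align*}
The induction first removes $x_1=\calM_{123}$, $x_2=\calM_{132}$ and
$x_3=\calM_{213}$. The quotient has no primitive elements left in degree $3$, so
the next choice is $x_4=\calM_{12}$. Once it is removed, $\calM_{231}$ becomes
primitive, and we take it as $x_5$. The last choice is $x_6=\calM_1$. Note that
the degrees $3,3,3,2,3,1$ are not monotone: passing to a quotient can create new
primitive elements.

The resulting basis of $H_3$, in increasing order, is
\[
x_6^3,\quad x_5,\quad x_4x_6,\quad x_3,\quad x_2,\quad x_1.
\]
The characteristic polynomial of $\Psi_n$ on $H_3$ is therefore
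$(X-n)^4(X-n^2)(X-n^3)$. This agrees with $(g_1,g_2,g_3)=(1,1,4)$ and with the
values of $\mul(k,3)$ listed in~\cite{AL}.

\appendix
\section{Positive characteristic}\label{s:charp}

Suppose now that $\kk$ has characteristic $p>0$, and let $n$ be an integer. The
triangularization of Li and Zhou~\cite{LZ} covers this case as well. We show how
the argument above adapts, and record the formula it gives.

By the same recursion as for~\eqref{eq:euler}, there are unique integers $c_i$
for which the series
\begin{equation}\label{eq:mulp}
\sum_{k,m\geq0}\mul_p(k,m)\,s^kt^m
:=\prod_{i\geq1}\bigl(1+st^i+\dots+(st^i)^{p-1}\bigr)^{c_i}
\end{equation}
specializes to $h(t)$ at $s=1$.

\begin{theorem}\label{t:charp}
For all integers $n$ and all $m\geq0$, the characteristic polynomial of $\Psi_n$
on $H_m$ is $\prod_{k=0}^m(X-n^k)^{\mul_p(k,m)}$.
\end{theorem}

\begin{proof}
Let $q>m$ be a power of $p$. Then
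$\Psi_q=\iota\varepsilon+(\id-\iota\varepsilon)^{\ast q}$ agrees with
$\iota\varepsilon$ in degrees up to $m$, so $\Psi_{n+q}=\Psi_n$ in those degrees.
We may thus assume that $n\geq1$.

The proofs of parts (i) and (ii) of Lemma~\ref{l:top} now apply unchanged, and
that of part (iii) applies for $a<p$. In addition, $x^p$ is primitive of degree
$pd>d$, so either $pd>m$ or $x^p=0$. In both cases $F_p=0$ in the proof of
Proposition~\ref{p:basis}. That proof therefore establishes the proposition for
the monomials whose exponents are all less than $p$. If $e_i$ of the generators
have degree $i$, these monomials are counted by the product~\eqref{eq:mulp} with
$e_i$ in place of $c_i$. Setting $s=1$ gives $e_i=c_i$ for $i\leq m$, and the
result follows from triangularity.
\end{proof}

\end{document}
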